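\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand\forms{\EuScript{C}}
\newcommand\framed{\EuScript{F}}
\newcommand\moduli{\EuScript{M}}
\renewcommand\H{\EuScript{H}}
\newcommand\E{\EuScript{E}}
\newcommand\A{\EuScript{A}}
\newcommand\W{\EuScript{W}}
\newcommand\PGamma{P\Gamma}
\newcommand\x{\chi}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\ch{\C H}
\newcommand\bs{\backslash}
\newcommand\GL{\mathrm{GL}}
\newcommand\PO{\mathrm{PO}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Uniformization of real cubic surfaces]{A short proof of the hyperbolic uniformization of moduli of real cubic surfaces}
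\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allcock, Carlson and Toledo showed that the moduli space of stable real cubic surfaces is the quotient of $H^4$ by a nonarithmetic lattice, and that the five components of its smooth locus are open subsets of explicit arithmetic quotients. We give a short derivation of both theorems from the complex ball uniformization. One descent lemma handles smooth and nodal surfaces alike, and one formula gives all the orbifold charts. Nonarithmeticity is read off from four reflections whose mirrors pass near the four-nodal cubic. No fundamental domain is needed.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec-intro}

Our aim is to give a simpler proof of the two main theorems of Allcock, Carlson and Toledo \cite{ACTreal} on the moduli of cubic surfaces in $\R P^3$. We start where they do, from the ball quotient description of the complex moduli space \cite{ACT} and the classical list of the five kinds of smooth real cubic surface. No result of \cite{ACTreal} is assumed.

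The statements require some notation. Let $\forms_0$ be the space of complex cubic forms in four variables that define smooth surfaces. Let $\forms_s$ be the space of stable forms, namely those whose surfaces have at worst nodes. A superscript $\R$ restricts to real coefficients. The group $G^\R=\GL(4,\R)$ acts properly on $\forms_s^\R$, and the moduli spaces are
\[
\moduli_0^\R=G^\R\bs\forms_0^\R\ \subset\ \moduli_s^\R=G^\R\bs\forms_s^\R .
\]
By work of Schl\"afli and Klein \cite{klein,segre}, $\moduli_0^\R$ has five components $\moduli_{0,0}^\R,\dots,\moduli_{0,4}^\R$. The real locus of a surface in $\moduli_{0,j}^\R$ is $\R P^2$ with $3-j$ handles if $j\le3$, and $\R P^2\sqcup S^2$ if $j=4$. In all cases its Euler characteristic is $2j-5$. Let $\PGamma_j^\R\subset\PO(4,1)$ be the projective orthogonal group over $\Z$ of
\[
\Psi_j=-y_0^2+y_1^2+\dots+y_{4-j}^2+3y_{5-j}^2+\dots+3y_4^2 .
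\]

\begin{theorem}
\label{thm-smooth}
For $j=0,\dots,4$ there is an isomorphism of real analytic orbifolds
\[
\moduli_{0,j}^\R\cong\PGamma_j^\R\bs(H^4-\H_j),
\]
where $\H_j$ is a union of geodesic subspaces of dimensions two and three in real hyperbolic space $H^4$.
\end{theorem}

\begin{theorem}
\label{thm-stable}
The space $\moduli_s^\R$ is homeomorphic to $\PGamma^\R\bs H^4$ for a nonarithmetic lattice $\PGamma^\R\subset\PO(4,1)$. The homeomorphism restricts to an isomorphism of real analytic orbifolds
\[
\moduli_0^\R\cong\PGamma^\R\bs(H^4-\H'),
\]
where $\H'$ is a $\PGamma^\R$-invariant union of geodesic subspaces of dimensions two and three.
\end{theorem}

There are two main simplifications. The first concerns nodal surfaces, over which the domain of the period map is a branched cover of $\forms_s$. In \cite{ACTreal} one takes the preimage of $\forms_s^\R$, which is not a manifold, and analyzes its quotients case by case according to the nodes. We divide by the local branching group first and take real points afterwards. The cover is then unbranched, and the lemma that treats smooth surfaces in section~\ref{sec-smooth} applies unchanged. This is done in section~\ref{sec-stable}.

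The second concerns nonarithmeticity. The original proof runs Vinberg's algorithm on all five $\Psi_j$, matches the walls of the resulting chambers, and assembles eight chambers into a polyhedron from which generators are found. In section~\ref{sec-nonarith} we observe instead that the chart at the four-nodal cubic extends far enough to meet the mirrors of four explicit reflections in $\PGamma^\R$. Three of them show that there is a cusp, and the fourth gives an irrational trace. A smaller saving occurs in section~\ref{sec-five}, where we match the $\Psi_j$ with the topological types without using the 27 lines. The Coxeter diagrams and fundamental domains of \cite{ACTreal} have other uses, and we do not recover them.

The component $\moduli_{0,0}^\R$ was studied earlier by Yoshida \cite{yoshida}. Apart from \cite{ACTreal}, the closest work is that of de Gaay Fortman \cite{dGF}. He glues the real loci of a large class of ball quotients by an equivalence relation, proves that the result is a hyperbolic orbifold, and recovers the orbifold of theorem~\ref{thm-stable} as a special case. He obtains nonarithmeticity by reduction to a two-dimensional lattice.

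Several ideas below come from \cite{ACTreal}: the use of all lifts of complex conjugation at once, the classification of these lifts by counting components and reducing modulo $\sqrt{-3}$, the path metric on $\moduli_s^\R$, and the multiplication of coordinates by $\sqrt{-1}$ to cross a wall. Reaching all five families from the four-nodal cubic is Klein's method \cite{klein}. Nonarithmetic lattices were first glued from arithmetic pieces by Gromov and Piatetski-Shapiro \cite{GPS}, and the square roots that such gluings introduce into traces are studied by Mila \cite{mila}.

\section{The complex moduli space}
\label{sec-complex}

This section states what we use from \cite{ACT}. None of it involves real structures.

\subsection{The lattice and its mirrors}
Put $\omega=e^{2\pi i/3}$, $\E=\Z[\omega]$ and $\theta=i\sqrt3$. Let $\Lambda$ be $\E^5$, with basis $e_0,\dots,e_4$ and Hermitian form
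\[
\langle x,y\rangle=-x_0\bar y_0+x_1\bar y_1+\dots+x_4\bar y_4 .
\]
The negative lines in $\Lambda\otimes_\E\C$ form $\ch^4$. The \emph{standard coordinates} $t_m=x_m/x_0$ identify it with the unit ball in $\C^4$. Let $\PGamma$ be the isometry group of $\Lambda$ modulo scalars. Allowing antilinear isometries gives a group $\PGamma'$ containing $\PGamma$ with index two. Both act properly discontinuously on $\ch^4$.

A \emph{mirror} in $\ch^4$ is a hyperplane $r^\perp$ with $r\in\Lambda$ of norm $1$, and $\H$ is the union of the mirrors. Distinct mirrors that meet are orthogonal, since Cauchy--Schwarz gives $|\langle r,r'\rangle|<1$. Multiplying $r$ by a sixth root of unity while fixing $r^\perp$ is an isometry of $\Lambda$. So if $k$ mirrors pass through $x\in\ch^4$, their complex reflections generate a subgroup $R_x\cong(\Z/6)^k$ of $\PGamma$.

If $r$ has $r_0\neq0$, its mirror lies at Euclidean distance $|r_0|/\sqrt{1+|r_0|^2}\ge1/\sqrt2$ from the origin. Hence, in standard coordinates,
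\begin{equation}
\label{eq-ball}
\text{the only mirrors meeting $\{|t|^2<\tfrac12\}$ are $t_1=0,\ \dots,\ t_4=0$.}
\end{equation}

\subsection{The period map}
For $F\in\forms_0$, let $T_F$ be the threefold $Y^3=F(X)$, and let $\sigma$ be its automorphism $Y\mapsto\omega Y$. Let $\omega$ act on $H^3(T_F,\Z)$ as $(\sigma^*)^{-1}$, following the note added in proof to \cite{ACT}. With the form $\frac12[\Omega(\theta x,y)+\theta\Omega(x,y)]$, where $\Omega$ is the cup product, this module is isometric to $\Lambda$. A \emph{framing} $[\iota]$ is an isometry $\iota:H^3(T_F,\Z)\to\Lambda$, taken up to units. The pairs $(F,[\iota])$ form a covering space $\framed_0$ of $\forms_0$. Write $p:\framed_s\to\forms_s$ for its Fox completion, the canonical extension to a branched cover.

The groups $\PGamma$ and $G=\GL(4,\C)/\langle\omega I\rangle$ act on $\framed_0$ by
\[
\gamma(F,[\iota])=(F,[\gamma\iota]),\qquad A(F,[\iota])=(F\circ A^{-1},[\iota A^*]).
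\]
Projection identifies $H^3(T_F,\R)$ with the $\bar\omega$-eigenspace of $\sigma^*$. The $(2,1)$-part of this eigenspace is a negative line, and its image under $\iota$ is the period point $g(F,[\iota])\in\ch^4$.

\begin{theorem}[{\cite[(3.9), (3.10), (3.14), (3.17)--(3.19)]{ACT}}]
\label{thm-complex}
The space $\framed_s$ is a complex manifold. The map $g$ and the commuting actions of $G$ and $\PGamma$ extend holomorphically to it, and:
\begin{enumerate}
\item $p$ induces a $G$-equivariant identification $\PGamma\bs\framed_s=\forms_s$.
\item $G$ acts freely and properly, and $g$ induces a $\PGamma$-equivariant isomorphism $G\bs\framed_s\cong\ch^4$.
\item The stabilizer of $f\in\framed_s$ in $\PGamma$ is $R_{g(f)}$, and the number of nodes of $p(f)$ is the number of mirrors through $g(f)$.\qed
\end{enumerate}
\end{theorem}

\section{Real structures and smooth surfaces}
\label{sec-smooth}

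Here we lift complex conjugation to $\framed_s$ and prove the descent lemma on which both main theorems rest.

\subsection{Lifting complex conjugation}
Write $\kappa$ for conjugation of coordinates, and also for conjugation of the coefficients of a form.

\begin{lemma}
\label{lem-lift}
The action of $\PGamma$ on $\framed_s$ extends to $\PGamma'$, with $g$ equivariant. Each $\gamma\in\PGamma'-\PGamma$ is antiholomorphic, covers $\kappa$, and satisfies $\gamma A=\bar A\gamma$ for all $A\in G$.
\end{lemma}

\begin{proof}
The map $\kappa:T_{\kappa F}\to T_F$ reverses orientation and conjugates $\sigma$ to $\sigma^{-1}$. The same holds for its inverse, which therefore induces an antilinear isometry $\kappa^*:H^3(T_{\kappa F},\Z)\to H^3(T_F,\Z)$. For antilinear $\gamma$ put $\gamma(F,[\iota])=(\kappa F,[\gamma\iota\kappa^*])$. This extends the action on $\framed_0$, and $\kappa A=\bar A\kappa$ gives $\gamma A=\bar A\gamma$. The map $v\mapsto\overline{\kappa^*v}$ agrees with $\kappa^*$ on real classes and preserves Hodge types and $\sigma$-eigenspaces, so $g$ is equivariant. Everything extends to $\framed_s$ by naturality of the completion and continuity.
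\end{proof}

Let $\A$ be the set of involutions in $\PGamma'-\PGamma$. We denote fixed point sets by superscripts, except that $H^4_\x$ is the fixed set of $\x\in\A$ in $\ch^4$. It is nonempty, since it contains the midpoint of any point and its image.

Given $x\in H^4_\x$, center the ball at $x$. Then $\x$ is an antiunitary involution of $\C^4$ permuting the normal lines of the $k$ mirrors through $x$. Say it exchanges $a$ pairs of them and preserves the other $b$. We can therefore choose unitary \emph{adapted coordinates} in which these mirrors are $t_1=0,\dots,t_k=0$ and
\begin{equation}
\label{eq-adapted}
\x(t)=(\bar t_2,\bar t_1,\dots,\bar t_{2a},\bar t_{2a-1},\ \bar t_{2a+1},\dots,\bar t_4).
\end{equation}
The fixed space of $\x$ is
\[
V=\C^a\oplus\R^b\oplus\R^{4-k},
\]
with coordinates $t_1,t_3,\dots,t_{2a-1}$ on $\C^a$. Its unit ball $H^4_\x$ is the Klein model of $H^4$. The mirrors through $x$ cut it in $a$ subspaces of dimension two and $b$ of dimension three. Thus $H^4_\x\cap\H$ is a union of geodesic subspaces of these dimensions.

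\subsection{Descent}
In the next two lemmas $E$ is a complex manifold with a free, proper, holomorphic action of $G$, and $D=G\bs E$.

\begin{lemma}
\label{lem-bundle}
Let $\x$ be an antiholomorphic involution of $E$ with $\x A=\bar A\x$ for all $A\in G$. Then $E^\x\to D^\x$ is a real analytic principal $G^\R$-bundle. In particular it is onto.
\end{lemma}

\begin{proof}
The map $A\mapsto A/\det A$ is an isomorphism $G\to\GL(4,\C)$ that commutes with conjugation and takes $G^\R$ onto $\GL(4,\R)$. If $e$ lies over a point of $D^\x$, then $\x e=Ae$ with $\bar AA=1$. By Hilbert's Theorem~90 for $\GL(4)$, we have $A=\bar C^{-1}C$ for some $C\in G$. Then $Ce$ is fixed by $\x$, and by freeness the fixed points in its fiber form the orbit $G^\R Ce$. Finally, $E^\x\to D^\x$ is a submersion, because its derivative complexifies to that of $E\to D$.
\end{proof}

\begin{lemma}
\label{lem-descent}
Let $E\to\W$ be a $G$-equivariant holomorphic Galois covering of an open set $\W\subset\forms_s$, whose deck group $L$ commutes with $G$. Suppose the action extends to a group $L'$ containing $L$ with index two, and that each $\gamma\in L'-L$ covers $\kappa$ and satisfies $\gamma A=\bar A\gamma$. Then there is a natural isomorphism of real analytic orbifolds
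\[
G^\R\bs\W^\R\cong\coprod_\x Z_L(\x)\bs D^\x .
\]
Here $\x$ runs over the involutions in $L'-L$ up to $L$-conjugacy, and $Z_L(\x)$ is the centralizer of $\x$ in $L$.
\end{lemma}

\begin{proof}
A point of $E$ lies over $\W^\R$ just if some element of $L'-L$ fixes it. Since $L$ acts freely, this element is unique and is an involution. So the preimage of $\W^\R$ is the manifold $\coprod E^\x$, with $\x$ running over all involutions in $L'-L$. On it $L$ and $G^\R$ act freely and properly, with quotients $\W^\R$ and, by lemma~\ref{lem-bundle}, $\coprod D^\x$. Both sides of the formula are therefore its quotient by $L\times G^\R$.
\end{proof}

\subsection{The smooth moduli space}
Lemma~\ref{lem-descent}, with $E=\framed_0$ and $L'=\PGamma'$, gives an isomorphism of real analytic orbifolds
\begin{equation}
\label{eq-smooth}
\moduli_0^\R\cong\coprod_\x Z_{\PGamma}(\x)\bs(H^4_\x-\H),
\end{equation}
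where $\x$ runs over $\A$ up to conjugacy. Lemma~\ref{lem-bundle}, with $E=\framed_s$, extends the resulting maps $H^4_\x-\H\to\moduli_0^\R$ to continuous maps
\[
\pi_\x:H^4_\x\cong G^\R\bs\framed_s^{\,\x}\to\moduli_s^\R .
\]
Clearly $\pi_{\gamma\x\gamma^{-1}}\circ\gamma=\pi_\x$ for $\gamma\in\PGamma$. Also, since $R_x$ fixes $g^{-1}(x)$ pointwise,
\begin{equation}
\label{eq-agree}
\pi_\x(x)=\pi_{\x'}(x)\quad\text{if $x\in H^4_\x$ and $\x'\in\A\cap R_x\x$.}
\end{equation}

\section{The five components}
\label{sec-five}

We now identify the terms of \eqref{eq-smooth}. For $j=0,\dots,4$, let $\x_j$ conjugate all coordinates of $\Lambda$ and then negate the last $j$. Abbreviate $H^4_{\x_j}$ and $\pi_{\x_j}$ to $H^4_j$ and $\pi_j$. The fixed lattice of $\x_j$ is $\Lambda_j=\Z^{5-j}\oplus(\theta\Z)^j$, whose quadratic form is $\Psi_j$. The argument for the next lemma follows \cite[\S\S4--5]{ACTreal}.

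\begin{lemma}
\label{lem-five}
No two of the $\x_j$ are conjugate under $\PGamma$, and $Z_{\PGamma}(\x_j)=\PO(\Lambda_j)=\PGamma_j^\R$.
\end{lemma}

\begin{proof}
Suppose $\gamma\x_j\gamma^{-1}=\lambda\x_l$, with $\gamma$ an isometry of $\Lambda$ and $\lambda$ a unit. Multiplying $\gamma$ by a unit multiplies $\lambda$ by its square, so we may assume $\lambda=\pm1$. In the quadratic space $\Lambda/\theta\Lambda$ over $\F_3$, the fixed space of $\x_j$ has dimension $5-j$ and determinant $-1$, while that of $-\x_l$ has determinant $+1$. As $-1$ is not a square in $\F_3$, we get $\lambda=1$ and $l=j$. In particular $\gamma$ preserves $\Lambda_j$.

Conversely, an isometry of $\Lambda_j$ preserves the dual lattice $\Lambda_j^*=\Z^{5-j}\oplus(\theta^{-1}\Z)^j$. Its complexification therefore preserves $\E\Lambda_j+\theta\E\Lambda_j^*=\Lambda$, and it commutes with $\x_j$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-smooth}]
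By the lemma, the sets $N_j=\pi_j(H^4_j-\H)\cong\PGamma_j^\R\bs(H^4_j-\H)$ are five different terms of \eqref{eq-smooth}. Every term is nonempty and $\moduli_0^\R$ has five components. So the $N_j$ are the components, and every element of $\A$ is conjugate to some $\x_j$. It remains to show that the Euler characteristic $\varepsilon_j$ of the real locus of a surface in $N_j$ is $2j-5$. We know that the $\varepsilon_j$ are $-5,-3,-1,1,3$ in some order.

For $j\le3$, choose $x\in H^4_j$ near the origin with $t_{4-j}=0$ and no other coordinate zero. By \eqref{eq-agree}, the point $\pi_j(x)=\pi_{j+1}(x)$ lies in the closures of both $N_j$ and $N_{j+1}$. It is represented by a real form with exactly one node. Near such a form the real discriminant is a smooth hypersurface, whose two sides must then belong to $N_j$ and $N_{j+1}$. By the Morse lemma, crossing it exchanges an annulus with two disks, or a sphere with the empty set. Hence $\varepsilon_{j+1}-\varepsilon_j=\pm2$. The sequence $\varepsilon_j$ is therefore monotone, and we need only exclude $\varepsilon_0=3$.

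The reflections in the norm $2$ vectors
\begin{equation}
\label{eq-A4}
r=e_0+e_2+e_3+e_4,\quad e_1-e_2,\quad e_2-e_3,\quad e_3-e_4
\end{equation}
generate a Weyl group $W(A_4)=S_5$ in $\PGamma_0^\R$. It fixes the point $t=(\frac13,\frac13,\frac13,\frac13)$, which is not in $\H$ by \eqref{eq-ball}. So the stabilizer in $G^\R$ of some form belonging to $N_0$ contains $S_5$. If the real locus were $\R P^2\sqcup S^2$, this group would act smoothly on the sphere. The action would be faithful, because the sphere lies in no plane and the only real scalar fixing a cubic form is $1$. But a finite group of diffeomorphisms of $S^2$ embeds in $\mathrm{O}(3)$, and $S_5$ has no faithful representation of dimension three.
\end{proof}

\section{Stable real surfaces}
\label{sec-stable}

In this section we prove all of theorem~\ref{thm-stable} except nonarithmeticity. Let $\nu:\moduli_s^\R\to G\bs\forms_s=\PGamma\bs\ch^4$ be the natural map. Then $\nu\pi_\x$ is the restriction to $H^4_\x$ of the quotient map.

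\begin{lemma}
\label{lem-cover}
The images of the $\pi_\x$ cover $\moduli_s^\R$. This space is connected, and $\nu$ is proper.
\end{lemma}

\begin{proof}
By proper discontinuity, a compact set $C\subset\ch^4$ meets only finitely many $H^4_\x$. So $\bigcup_\x\framed_s^{\,\x}$ is closed. It contains $p^{-1}(\forms_0^\R)$, which is dense in $p^{-1}(\forms_s^\R)$ because $p$ is open. This proves the first claim. Thus $\moduli_s^\R$ is the union of the five connected sets $\pi_j(H^4_j)$, which share the point $\pi_0(0)$ by \eqref{eq-agree}. Finally, the $\nu$-preimage of the image of $C$ is $\bigcup_\x\pi_\x(C\cap H^4_\x)$, which is compact.
\end{proof}

\subsection{The charts}
Fix $\x\in\A$ and $x\in H^4_\x$, and use the adapted coordinates \eqref{eq-adapted}. For $y\in V$, let $J_y$ be the diagonal unitary matrix that multiplies $t_m$ by $i$ if $2a<m\le k$ and $t_m(y)<0$, and fixes the other coordinates. The map $\Phi(y)=J_yy$ is continuous and preserves Euclidean norms. Since $J_y^2\in R_x$, the involution $J_y\x J_y^{-1}=J_y^2\x$ lies in $\A$, and it fixes $\Phi(y)$. So we may define
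\begin{equation}
\label{eq-chart}
\phi(y)=\pi_{J_y^2\x}(J_yy)\in\moduli_s^\R\qquad(y\in H^4_\x).
\end{equation}

\begin{lemma}
\label{lem-chart}
There are a ball $B\subset H^4_\x$ centered at $x$ and a finite group $K\subset\mathrm{O}(V)$ such that $\phi$ induces a homeomorphism from $K\bs B$ onto an open subset of $\moduli_s^\R$.
\end{lemma}

\begin{proof}
Write $R=R_x$, a normal subgroup of the finite stabilizer $\PGamma'_x$. Let $U\subset\ch^4$ be a ball about $x$ that meets only the mirrors through $x$ and is disjoint from its translates under $\PGamma-\PGamma_x$. Put
\[
B=U\cap V,\quad E=R\bs g^{-1}(U),\quad L=\PGamma_x/R,\quad L'=\PGamma'_x/R .
\]
By theorem~\ref{thm-complex}(3), the $\PGamma$-stabilizer of each $f\in g^{-1}(U)$ lies in $R$. So $L$ acts freely on $E$, which is thus a Galois cover of the open set $p(g^{-1}U)\subset\forms_s$, and in particular a complex manifold. The action of $G$ on $E$ is proper since $R$ is finite. It is also free: if $Af=\rho f$ with $\rho\in R$, then $\rho$ fixes $g(f)$, so $\rho\in R_{g(f)}$, so $Af=f$ and $A=1$.

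Lemma~\ref{lem-descent} now applies, with $D=R\bs U$. It identifies $Z\bs D^\x$ with an open subset of $\moduli_s^\R$, where $Z=Z_L(\x)$. For $y\in B$ it sends the class of $\Phi(y)$ to $\phi(y)$, because a point of $g^{-1}(U)$ fixed by $J_y^2\x$ gives a point of $E^\x$.

To compute $Z\bs D^\x$, identify $R\bs\C^4$ with $\C^4$ by
\[
u(t)=(t_1^6,\dots,t_k^6,t_{k+1},\dots,t_4).
\]
On this quotient $\x$ still acts by \eqref{eq-adapted}, so its fixed set is again $V=\C^a\oplus\R^b\oplus\R^{4-k}$. Since $i^6=-1$, the map $u\Phi:V\to V$ is given coordinatewise by
\[
(w,s,z)\mapsto(w^6,\ \sgn(s)s^6,\ z).
\]
This is the quotient map for the rotation group $(\Z/6)^a$ of $\C^a$, and the preimage of $D^\x$ is $B$.

An element of $\PGamma_x$ is unitary and permutes the mirrors through $x$. It is therefore the direct sum of a monomial unitary matrix of size $k$ and a unitary matrix of size $4-k$, and it acts on the coordinates $u$ by a matrix of the same kind. If that matrix commutes with $\x$, it acts on $V$ as follows. It permutes the factors of $\C^a$ by maps $w\mapsto\lambda w$ or $w\mapsto\lambda\bar w$ with $|\lambda|=1$, it is a signed permutation on $\R^b$, and it is orthogonal on $\R^{4-k}$. Replacing each $\lambda$ by any of its sixth roots lifts this map through $u\Phi$ to an element of $\mathrm{O}(V)$. These lifts of the elements of $Z$ form a finite group $K\supset(\Z/6)^a$, and $u\Phi$ induces a homeomorphism $K\bs B\to Z\bs D^\x$.
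\end{proof}

We call $\phi|_B$ a \emph{chart}. If $x\notin\H$ then $\phi=\pi_\x$, and it is an orbifold chart of $\moduli_0^\R$ by \eqref{eq-smooth}.

\subsection{The metric}
Define the length of a path in $\moduli_s^\R$ to be the length of its image under $\nu$. Define distance as the infimum of lengths of paths.

\begin{lemma}
\label{lem-metric}
This is a complete metric inducing the topology of $\moduli_s^\R$. Each map $K\bs B\to\moduli_s^\R$ of lemma~\ref{lem-chart} is an isometry near the center.
\end{lemma}

\begin{proof}
Call a map $f$ of metric spaces \emph{radial} if each point $y$ has a neighborhood in which $d(f(y),f(y'))=d(y,y')$ for all $y'$. A radial map preserves the length of every path. Indeed, by compactness any subdivision of the path can be refined so that each piece lies in such a neighborhood of one of its endpoints.

Quotient maps by properly discontinuous isometry groups are radial. So is $\Phi$, since $\Phi(y)=J_{y'}y$ for all $y'$ near $y$. Now $\nu\phi$ is $\Phi$ followed by the quotient by $\PGamma$, and paths in $K\bs B$ lift to $B$ \cite[II.6.2]{bredon}. So the open embedding $K\bs B\to\moduli_s^\R$ preserves lengths.

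Since $\moduli_s^\R$ is Hausdorff, a path leaving $\phi(B)$ from near the center must first reach the image of the concentric sphere of half the radius. Such paths do not affect distances near the center. Hence the distance is a metric, it induces the given topology, and the embedding is an isometry near the center. Distances are finite by connectedness. Completeness holds because $\nu$ is proper, does not increase distances, and has complete target.
\end{proof}

\subsection{Uniformization}
We use two general facts about orbifolds. First, if a length space is locally isometric to quotients of Riemannian manifolds by finite isometry groups, then these local models are automatically compatible and form a Riemannian orbifold atlas \cite[\S2.1]{lange}. Second, a complete connected hyperbolic orbifold is the quotient of hyperbolic space by a discrete group \cite[Proposition~13.3.2]{thurston}. Lemmas~\ref{lem-cover}--\ref{lem-metric} therefore give a discrete group $\PGamma^\R\subset\PO(4,1)$ and a map
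\[
q:H^4\to\PGamma^\R\bs H^4\cong\moduli_s^\R
\]
such that every chart agrees near its center with $q\tau$ for some isometry $\tau:H^4_\x\to H^4$.

Let $\H'$ be the $q$-preimage of $\moduli_s^\R-\moduli_0^\R$. The charts centered off $\H$ form an atlas for $\moduli_0^\R$, and isometries are real analytic. So $\moduli_0^\R\cong\PGamma^\R\bs(H^4-\H')$ as real analytic orbifolds.

In a chart the singular surfaces are given by $t_1\cdots t_k=0$. Thus $\H'$ coincides near each point with a finite union of geodesic subspaces of dimensions two and three. Let $S$ be one of these subspaces, extended to a complete one. The interior of $S\cap\H'$ in $S$ is nonempty. It is also closed: near a limit point, an open piece of $S$ lies in one of the finitely many local subspaces, and then that subspace contains $S$. So $S\subset\H'$, and $\H'$ is a union of complete geodesic subspaces of dimensions two and three.

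In particular $\H'$ has measure zero, so the covolume of $\PGamma^\R$ is the sum of those of the five arithmetic groups $\PGamma_j^\R$. These are finite \cite{BHC}, so $\PGamma^\R$ is a lattice.

\section{Nonarithmeticity}
\label{sec-nonarith}

The following result completes the proof of theorem~\ref{thm-stable}.

\begin{theorem}
\label{thm-nonarith}
The lattice $\PGamma^\R$ is neither cocompact nor arithmetic.
\end{theorem}

We use the chart \eqref{eq-chart} with $\x=\x_0$ and $x$ the origin, which represents a surface with four real nodes. The standard coordinates are adapted, with $a=0$ and $b=4$. Identify $H^4$ with $H^4_0$ in such a way that $q=\phi$ near the origin. Elements of $\PGamma^\R$ are then represented by isometries of $\R^{4,1}=\Lambda_0\otimes\R$.

\begin{lemma}
\label{lem-reflections}
The group $\PGamma^\R$ contains the reflections in the norm $2$ vectors
\[
r=e_0+e_2+e_3+e_4\qquad\text{and}\qquad s_m=e_0-\sqrt3\,e_m\quad(m=1,2,3).
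\]
\end{lemma}

\begin{proof}
An isometry $\tau$ with $q\tau=q$ on a nonempty open set lies in $\PGamma^\R$, as one sees near a point with trivial stabilizer. We use this twice.

Let $O_+$ and $O_-$ be the parts of $\{y\in\R^4:|y|^2<\frac12\}$ where all coordinates are positive, respectively negative. By definition,
\[
\phi(y)=\pi_0(y)\ \text{ on $O_+$},\qquad\phi(y)=\pi_4(iy)\ \text{ on $O_-$}.
\]
By \eqref{eq-ball}, $O_+$ and $iO_-$ miss $\H$. So near each point of $O_\pm$ we have $\phi=q\tau$ for some isometry $\tau$. The coset $\PGamma^\R\tau$ is well defined and locally constant, and it is trivial near the origin. Since $O_\pm$ is convex, $\phi=q$ throughout $O_\pm$.

The reflection in $r$ lies in $\PGamma_0^\R$, so it leaves $\pi_0$ invariant. It fixes the point $(\frac13,\frac13,\frac13,\frac13)\in O_+$. Hence it leaves $q$ invariant near that point, and so lies in $\PGamma^\R$.

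Likewise, $y\mapsto iy$ carries $s_m$ to $e_0-\theta e_m\in\Lambda_4$, whose reflection lies in $\PGamma_4^\R$ and leaves $\pi_4$ invariant. The reflection in $s_m$ fixes the hyperplane $y_m=-1/\sqrt3$, which meets $O_-$ because $\frac13<\frac12$. So this reflection also lies in $\PGamma^\R$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-nonarith}]
The $s_m$ have pairwise inner products $-1$. So the reflection in $s_1$ sends $s_2$ to $s_1+s_2$, a norm $2$ vector having inner product $-2$ with $s_3$. The hyperplanes orthogonal to $s_1+s_2$ and $s_3$ are thus distinct and parallel. The product of their reflections is a parabolic element of $\PGamma^\R$, so $\PGamma^\R$ is not cocompact.

A non-cocompact arithmetic lattice in a simple Lie group is, up to isogeny, commensurable with the integer points of a $\Q$-form of that group \cite[Corollary~5.3.2]{morris}. So if $\PGamma^\R$ were arithmetic, each of its elements would have a positive power with rational trace in the adjoint representation.

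Let $\gamma$ be the product of the reflections in $r$ and $s_3$. Since $\langle r,s_3\rangle=-1-\sqrt3$, its eigenvalues are $\lambda,\lambda^{-1},1,1,1$, where
\[
\lambda+\lambda^{-1}=\langle r,s_3\rangle^2-2=2+2\sqrt3 .
\]
For $n\ge1$ the number $c_n=\lambda^n+\lambda^{-n}$ exceeds $2$, and it is an integer polynomial in $c_1$. The Galois conjugate $2-2\sqrt3$ of $c_1$ equals $2\cos\alpha$ for a real $\alpha$. So the conjugate of $c_n$ is $2\cos n\alpha\le2$, and $c_n$ is irrational. The adjoint representation is $\bigwedge^2\R^{4,1}$, whence
\[
\Tr\Ad\gamma^n=4+3c_n\notin\Q\qquad\text{for all $n\ge1$.}
\]
Therefore $\PGamma^\R$ is not arithmetic.
\end{proof}

\begin{remark}
The last two paragraphs of the proof use only the lattice property and lemma~\ref{lem-reflections}. The irrationality has a visible source: at the four-nodal cubic, the positive orthant carries the integral structure $\Z\oplus\Z^4$, while the negative orthant carries $\Z\oplus(\sqrt3\,\Z)^4$.
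\end{remark}

\end{document}
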